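# UPPER CRITICAL FIELD OF TWO-DIMENSIONAL DISORDERED SUPERCONDUCTORS: LOCALIZATION EFFECTS BEYOND THE SELF-CONSISTENT THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disorder-averaged equation for the orbital upper critical field is analysed rigorously in the two-dimensional Anderson model, keeping the full field dependence of the electron states. For exponentially localized states it gives $H_{c2}\propto\ln(T_c/T)$ at weak coupling, with an exact coefficient. The Cooper logarithm survives in a given field if and only if there are localized states at the Fermi level, so broken time-reversal symmetry does not by itself cut off the divergence. At any disorder, a logarithmic integral of the temperature slope of the pair susceptibility is bounded on both sides by moments of the local density of states.

---

The upper critical field of $\mathrm{Bi_2Sr_2CuO}_y$ films measured by Osofsky et al. [1] curves upward down to the lowest temperatures. Kuchinskii and Sadovskii [2] attributed this to Anderson localization. From the self-consistent theory of localization they obtained

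$$\ln(T_c/T)=h\ln(\omega_c/T_c)+(1+h)\ln(1+h),\qquad h\propto H_{c2},\tag{1}$$

where $\omega_c$ is a localization frequency. This equation neglects the effect of the field on the electron states, and they concluded that this effect makes $H_{c2}(0)$ finite. Later work along these lines uses the same closure [3,4]. Upward curvature predicted in perturbation theory [5] has been disputed [6], and other explanations invoke rare regions [7] or vortex-glass fluctuations [8]. Eigenfunction moments are known to control $T_c$ in zero field [9], and a weak field dependence of $T_c$ was found for preformed pairs [10]. The published rigorous results on the field dependence that we know, such as [11], concern systems without disorder.

Our aim is to treat the problem of Ref. [2] with no closure and no expansion in the disorder. We prove the logarithmic law with the field dependence of the states included (result A). We show that its cutoff does not occur as long as the states remain localized (result B). Finally we obtain two-sided bounds valid at any disorder and field (result C).

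We consider a perpendicular field and its orbital effect only. On the square lattice with unit spacing, let

$$\mathcal H(x,y)=a_xa_y\,e^{ib\,x\wedge y/2}\quad(|x-y|=1),\qquad \mathcal H(x,x)=v_x,\tag{2}$$

where $b=\pi H/\Phi_0$ and $\Phi_0=\pi c/e$. The $v_x$ are independent, with a common bounded density $\rho$ and $\mathbb E|v|^{1/2}<\infty$. The $a_x\in[\frac12,2]$ are independent, identically distributed and independent of $v$. The ordinary Anderson model, $a_x\equiv1$, is covered everywhere except in one refinement of result C.

Instead of assuming that the electronic properties are constant near the Fermi level $E$, we average over $E$ with a smooth probability density $p$. Its support lies inside a bounded open interval $J$, which may be arbitrarily narrow. We write $\langle\cdot\rangle=\int dE\,p(E)\,\mathbb E(\cdot)$. Positive constants $c,C$ depend on $p$ and the disorder, but not on $b$, $T$ or frequency unless indicated.

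Let $G(z)=(\mathcal H-z)^{-1}$, and let $\circ$ denote the entrywise product of matrices. For a local attraction $g$, the normal state is unstable when $g\Lambda>1$, where

$$\Lambda(b,T)=2T\sum_{m\ge0}\kappa\big((2m+1)\pi T\big),\qquad \kappa(\omega)=\big[\langle G(E+i\omega)\circ G(E-i\omega)\rangle\big],\tag{3}$$

$$[X]=\sum_y e^{-b|y|^2/2}X(0,y).$$

The averaged Gor'kov kernel has the form $X(x,y)=e^{ib\,x\wedge y}k(x-y)$. After averaging over the position and orientation of the lattice, its eigenfunctions are Landau states of charge $2e$, and $[X]$ is the eigenvalue of the lowest level. The approximation $\kappa=2\pi N/(2\omega+2bD_2)$, with density of states $N$ and Cooper-channel diffusion coefficient $D_2$, gives the starting equation of Ref. [2]. We define $T_c$ as the largest root of $g\Lambda(0,T)=1$.

For kernels of this form and $b>0$, a Gaussian integration gives

$$[X]=\int_{[-1/2,1/2]^2}(\varphi_R,X\varphi_R)\,d^2R,\qquad \varphi_R(x)=\sqrt{b/\pi}\;e^{-b|x-R|^2/2+ib\,x\wedge R}.\tag{4}$$

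Hence $[\,\cdot\,]$ is a positive functional with $[1]=1$. Let $\Pi(d\varepsilon)$ be the spectral projections of $\mathcal H$. Entrywise products of positive matrices are positive, so $\mu(d\varepsilon,d\varepsilon')=[\mathbb E\,\Pi(d\varepsilon)\circ\Pi(d\varepsilon')]$ is a symmetric probability measure. In particular $|\kappa|\le\omega^{-2}$. At $b=0$ the measure $\mu$ is the density of states, placed on the diagonal.

The Stieltjes transform of $p$ is Lipschitz in each half-plane and jumps by $2\pi ip$ across the real axis. With $\nu=\varepsilon-\varepsilon'$, partial fractions therefore give, uniformly,

$$\int\frac{p(E)\,dE}{(\varepsilon-E-i\omega)(\varepsilon'-E+i\omega)}=\frac{2\pi p(\varepsilon)}{2\omega+i\nu}+O(1).\tag{5}$$

The same integral with $-i\omega$ in both factors is $O(1)$. Put $M=\operatorname{Im}G(E+i\omega)=\omega G^*G$ and $\mathcal M(\omega)=[\langle M\circ M\rangle]$. We obtain a representation of de Gennes' type [12],

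$$\kappa(\omega)=\int\frac{4\pi\omega\,p(\varepsilon)}{4\omega^2+\nu^2}\,d\mu+O(1)=2\mathcal M(\omega)+O(1).\tag{6}$$

Let $W(b)=\int_{\nu=0}p\,d\mu$. By dominated convergence $\omega\kappa\to\pi W$ as $\omega\to0$. Consequently

$$\lim_{T\to0}\frac{\Lambda(b,T)}{\ln(1/T)}=W(b),\qquad \Lambda(b,T)\ge W(b)\ln(1/T)-C\quad(T\le1).\tag{7}$$

We shall repeatedly use two tools of the fractional-moment method [13,14]. First, the restriction of $G(E+i\eta)$ to a finite set $S$ is $(V_S-A)^{-1}$. Here $V_S$ is the diagonal matrix of potentials, $A$ is independent of $V_S$, and $\operatorname{Im}A>0$. The entries of $A$ consist of $E+i\eta$, hopping amplitudes, and finitely many resolvent elements of the remaining sites. Kolmogorov's inequality bounds $\int_J|\cdot|^{1/2}dE$ for any such element, so

$$\int_J\mathbb E\,\|V_S-A\|^{1/2}dE\le C_{|S|}\qquad(0<\eta\le1).\tag{8}$$

This also holds if some sites have been deleted from the lattice.

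Second, let $P$ be a polynomial of degree at most $r$ in each potential of $S$, and let $c_P$ be its coefficient of $\prod_S v_x^r$. Averaging over these potentials gives

$$\mathbb E\,|P|^{-1/2r}\le C_{|S|}\,|c_P|^{-1/2r}.\tag{9}$$

For one variable, factorize $P$ and use Hölder's inequality with $\sup_\zeta\mathbb E|v-\zeta|^{-1/2}<\infty$. Then iterate.

We begin with localized states in a weak field. Let $\psi_n,\varepsilon_n$ be the normalized eigenfunctions and eigenvalues. Assume that for $0\le b\le b_0$ the spectrum in an open interval $I\supset\bar J$ is pure point, and

$$\mathbb E\sum_{\varepsilon_n\in I}|\psi_n(x)||\psi_n(y)|\le Ce^{-|x-y|/\xi}.\tag{10}$$

For the Anderson model with sufficiently strong disorder this is a theorem, uniformly in all $b$ [13]. Write $\langle X_n\rangle_{\rm pt}=\mathbb E\sum_np(\varepsilon_n)X_n$, and define

$$S_b(y)=\langle|\psi_n(0)\psi_n(y)|^2\rangle_{\rm pt},\qquad N_b=\sum_yS_b(y),\qquad \ell^2=\frac1N\sum_y|y|^2S_0(y),$$

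where $N=N_0$ is assumed positive. Then $0<\ell<\infty$, since no eigenfunction is supported on one site.

The difficulty is that the field mixes nearly degenerate levels. Levels with spacing of order $b$ could change $W$ by an amount of order $b$, which is as large as the effect retained in (1). We must show that they do not.

Take $S=\{x,y\}$, let $M_S$ be the restriction of $\operatorname{Im}G(E+i\eta)$, and put $d=\det\operatorname{Im}A$. The Graf–Vaghi form of Minami's lemma [15] states

$$\iint\det M_S\,dv_xdv_y=\frac{\pi^2d}{\sqrt{d^2+\frac d2(|A_{xy}|^2+|A_{yx}|^2)+\frac1{16}(|A_{xy}|^2-|A_{yx}|^2)^2}}.\tag{11}$$

Thus $\mathbb E\det M_S\le C$. A degenerate eigenvalue would contribute a term of order $1/\eta$ to $\int\det M_S\,dE$ for some pair of sites. So all eigenvalues are almost surely simple (cf. [16]), with or without (10).

For neighbouring sites we need a stronger bound. Expression (11) is at most $C(d/|A_{xy}|^2)^{1/28}$, and

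$$d=\det M_S\,|\det(V_S-A)|^2\le M(x,x)M(y,y)\,\|V_S-A\|^4.$$

Let $S'$ consist of the other three neighbours of $x$, and write the restriction of $G$ to $S\cup S'$ as $(V-\Gamma)^{-1}$. Then

$$A_{xy}=\Gamma_{xy}+\Gamma_{xS'}(V_{S'}-\Gamma_{S'S'})^{-1}\Gamma_{S'y}=P/Q,\qquad Q=\det(V_{S'}-\Gamma_{S'S'}).$$

The site $x$ has no neighbours outside $S\cup S'$, so $\Gamma_{xy}=-\mathcal H(x,y)$. Hence $P$ is of first degree in each potential of $S'$, with $|c_P|\ge\frac14$. By (8) and (9), the quantities $\|V_S-A\|^{1/2}$, $|Q|^{1/6}$ and $|P|^{-1/2}$ have bounded integrals $\int_J dE\,\mathbb E$.

Summing (10) over $y$ gives $\mathbb E\sum_{\varepsilon_n\in I}|\psi_n(x)|\le C$. Also

$$M(x,x)^{1/2}\le\eta^{1/2}\Big(C+\sum_{\varepsilon_n\in I}\frac{|\psi_n(x)|}{|\varepsilon_n-E-i\eta|}\Big),$$

so $\int_J\mathbb E\,M(x,x)^{1/2}dE\le C\eta^{1/3}$. Apply Hölder's inequality to $M(x,x)$, $M(y,y)$, $\|V_S-A\|$, $Q$ and $P$, with weights $\frac2{28},\frac2{28},\frac8{28},\frac{12}{28},\frac4{28}$. The result is

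$$\int_J\mathbb E\det M_S\,dE\le C\eta^{1/21}\qquad(|x-y|=1).$$

To translate these bounds into statements about eigenfunctions, define

$$\zeta_n(x,y)=\bar\psi_n(y)\delta_x-\bar\psi_n(x)\delta_y,$$

which is orthogonal to $\psi_n$. Let $\Pi_n^\eta$ project onto $0<|\varepsilon-\varepsilon_n|\le\eta$. Expand $\det M_S=\frac12\operatorname{tr}(M_S\operatorname{adj}M_S)$ in the spectral measure. All terms are nonnegative, and the adjugate of the restriction of $\psi_n\psi_n^*$ is $\zeta_n\zeta_n^*$. Two energies within $\eta$ of each other receive a weight at least $c/\eta$ from the $E$ integration. Therefore

$$\langle\|\Pi_n^\eta\zeta_n(x,y)\|^2\rangle_{\rm pt}\le\begin{cases}C\eta&\text{for all }x,y,\\ C\eta^{22/21}&\text{for }|x-y|=1.\end{cases}\tag{12}$$

For $\eta$ of order one or larger these bounds are trivial, since $\sum_n\|\zeta_n\|^2\le2$.

The identity $\sum_y\psi_n(y)\zeta_n(0,y)=\delta_0-\bar\psi_n(0)\psi_n$ and the Cauchy–Schwarz inequality now give

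$$U(\eta):=\langle|\psi_n(0)|\,\|\Pi_n^\eta\delta_0\|\rangle_{\rm pt}\le C\eta^{1/2}\sum_yS_b(y)^{1/2}\le C\eta^{1/2}.\tag{13}$$

Estimates of this kind underlie the rigorous bound on the Mott conductivity [17]. Equation (13) has two consequences.

First, $\int_{0<|\nu|\le\eta}p\,d\mu\le U(\eta)$, by Cauchy–Schwarz in $y$. So by (6), $\kappa=\pi W/\omega+O(\omega^{-1/2})$ for $\omega\le1$.

Second, $S_b(y)$ differs by at most $U(\eta)$ from

$$\mathbb E\iint p(\varepsilon)(1-|\nu|/\eta)_+\,\Pi(d\varepsilon)(0,y)\,\Pi(d\varepsilon')(y,0).$$

This expression is continuous in $b$ by strong resolvent convergence. Hence $S_b(y)\to S_0(y)$ as $b\to0$.

We can now expand $W$. With $Y_n(y)=\operatorname{Im}\big(\psi_n(0)\bar\psi_n(y)\big)$, its definition reads

$$W(b)=\sum_ye^{-b|y|^2/2}\Big(S_b(y)-2\langle Y_n(y)^2\rangle_{\rm pt}\Big).\tag{14}$$

Let $\Pi_n^>$ project onto $|\varepsilon-\varepsilon_n|>\eta$. Since $(\bar\psi_n,\zeta_n(0,y))=2iY_n(y)$,

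$$2|Y_n(y)|\le\|\Pi_n^\eta\zeta_n(0,y)\|+\|\zeta_n(0,y)\|\,\|\Pi_n^>\bar\psi_n\|.$$

The function $\bar\psi_n$ is an eigenfunction of the complex conjugate $\bar{\mathcal H}$. This gives an exact relation, with the sum running over bonds:

$$(\mathcal H-\varepsilon_n)\bar\psi_n=(\mathcal H-\bar{\mathcal H})\bar\psi_n=2i\sum_{\{u,u'\}}a_ua_{u'}\sin(b\,u\wedge u'/2)\,\zeta_n(u,u').$$

The sine is at most $b|u|/2$ in modulus. Splitting the energies into dyadic shells and using the second line of (12), we find for each bond

$$\langle\|(\mathcal H-\varepsilon_n)^{-1}\Pi_n^>\zeta_n(u,u')\|^2\rangle_{\rm pt}\le C\eta^{-20/21}.$$

Set $L=8\xi\ln(1/b)$, and call a state good if $\sum_{|u|>L}|u||\psi_n(u)|\le b^2$. By (10) and Markov's inequality, the other states contribute at most $Cb^{-2}e^{-L/2\xi}=Cb^2$ to $\sum_y\langle Y_n^2\rangle_{\rm pt}$. For good states, the sites $|y|>L$ contribute at most $Cb^4$, and bonds with both ends beyond $L$ add at most $Cb^3/\eta$ to $\|\Pi_n^>\bar\psi_n\|$. There remain $O(L^2)$ sites and $O(L^2)$ bonds. Cauchy–Schwarz over these bonds gives

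$$\sum_y\langle Y_n(y)^2\rangle_{\rm pt}\le C\big(b^2+L^2\eta+L^2b^6\eta^{-2}+L^8b^2\eta^{-20/21}\big).\tag{15}$$

With $\eta=b^{42/41}$ the right side is $O(b^{42/41}\ln^8(1/b))=o(b)$. The first line of (12) alone would not have given $o(b)$.

It remains to control $N_b=\mathbb E\,p(\mathcal H)(0,0)$. Apply Duhamel's formula twice to $e^{it\mathcal H}(0,0)$, using the fact that wave packets spread at most ballistically. This gives an expansion to first order in $b$ with remainder $O(b^2(1+|t|)^4)$. Since $p$ is smooth and $N_b$ is even in $b$, it follows that $N_b=N+O(b^2)$. Combining this with (10), (14), (15) and the continuity of $S_b$, we obtain

$$W(b)=N\big(1-\tfrac12\ell^2b\big)+o(b).\tag{16}$$

The difference $\kappa-\pi W/(\omega+\omega^2)$ is bounded by $C\min(\omega^{-1/2},\omega^{-2})$ and is jointly continuous in $(b,\omega)$ at $b=0$. Its Matsubara sum therefore converges as $(b,T)\to(0,0)$, by dominated convergence. Thus

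$$\Lambda(b,T)=W(b)\ln(1/T)+C_0+o(1),\tag{17}$$

with a constant $C_0$ and a remainder that stays bounded for $b\le b_0$, $T\le1$.

Now subtract $\Lambda(0,T_c)=1/g$, keeping $T/T_c$ fixed. As $g\to0$ we have $gN\ln(1/T)\to1$, and

$$\Lambda(b,T)-1/g=N\ln(T_c/T)-\big(N-W(b)\big)\ln(1/T)+o(1).$$

By (16), $N-W(b)\ge N\ell^2b/4$ on a fixed interval $b\le b_1$. All zeros in that interval therefore have $b=O(g)$, where (16) is asymptotically exact. This proves:

**Result A.** *Assume (10). For fixed $T/T_c\in(0,1)$ and $g\to0$, the instability boundary in $0\le b\le b_1$ is*

$$H_{c2}(T)=\frac{2\Phi_0\,gN}{\pi\ell^2}\,\ln\frac{T_c}{T}\;\big(1+o(1)\big).\tag{18}$$

*The normal state is unstable below this field and stable above it, up to the indicated error.*

The limiting curve bends upward at every temperature. Its form agrees with the leading term of (1), and its coefficient is now an exact property of the zero-field eigenfunctions.

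Higher Landau levels do not change (18). They insert a Laguerre polynomial $L_k(b|y|^2)$ into $[\,\cdot\,]$. We have $|e^{-x/2}L_k(x)|\le1$ for all $x\ge0$. Also $|L_k(x)|\le1$ for $x\le\frac12$, because $L_k^2+xL_k'^2/k$ decreases there. So for fixed $r$ and small $b$, the value of $\kappa$ for every level is at most

$$\sum_y\langle|G(0,y)|^2\rangle-\sum_{|y|\le r}(1-e^{-b|y|^2/2})\langle|G(0,y)|^2\rangle.$$

The first sum equals $\langle M(0,0)\rangle/\omega$ and obeys (17) with $N_b$ in place of $W$. In the second, $\langle|G(0,y)|^2\rangle=\pi S_b(y)/\omega+O(\omega^{-1/2})$ by (5) and (13). Letting $r\to\infty$ gives the same threshold.

We turn to $T\to0$ in an arbitrary field $b>0$, and no longer assume (10). Write $M_0=M(0,0)$, which is $\pi$ times the broadened local density of states, and define

$$R_q(\omega)=\langle M_0^{\,q}\rangle^{1/(q-1)},\qquad q_*=42/41.$$

We claim that for $\omega\le1$

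$$c\min(b,1)\,R_{q_*}(\omega)\le\mathcal M(\omega)\le\big(1+\sqrt{2\pi/b}\,\big)^2R_2(\omega).\tag{19}$$

The upper bound holds for all $\omega$. It follows from $|M(0,y)|^2\le M(0,0)M(y,y)$, stationarity and Cauchy–Schwarz.

For the lower bound we must exclude cancellation between the phases of the pair amplitude. Fix $\varphi=\varphi_R$ and put $G_y=G\delta_y$. Then

$$Z:=(\varphi,(M\circ M)\varphi)=\omega^2\Big\|\sum_y\varphi(y)\,G_y\otimes G_y\Big\|^2,\qquad M_0=\omega\|G_0\|^2.$$

As functions of $v_0$,

$$G(0,0)=\frac1{v_0-\Sigma},\qquad G_0=\frac e{v_0-\Sigma},\qquad G_y=G_y^{(0)}+\chi(y)G_0.$$

Here $G^{(0)}$ is the resolvent with the origin deleted, and $\chi(y)=G(0,y)/G(0,0)$. The quantities $\Sigma$, $e$, $G^{(0)}$ and $\chi$ do not depend on $v_0$. Projecting onto $G_0\otimes G_0$ gives

$$\frac{\sqrt Z}{M_0}\ge|F(v_0)|,\qquad F(v)=\sum_y\varphi(y)\Big(\chi(y)+(v-\Sigma)\frac{(e,G_y^{(0)})}{\|e\|^2}\Big)^2.\tag{20}$$

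The polynomial $F$ has degree at most two, and $F(\Sigma)=\beta:=\sum_y\varphi(y)\chi(y)^2$.

The weight $M_0=\operatorname{Im}(v_0-\Sigma)^{-1}$ is a Poisson kernel in $v_0$. For every complex $\zeta$,

$$\int M_0\,\Big|\frac{\Sigma-\zeta}{v_0-\zeta}\Big|^{1/2}dv_0\le C.$$

To see this, rescale to $\Sigma=i$ and use $|i-\zeta|\le|i-v_0|+|v_0-\zeta|$. Applying the bound to the roots of $F$, with Hölder's inequality, we get

$$\mathbb E_{v_0}\,M_0|F(v_0)|^{-1/20}\le C|\beta|^{-1/20}.$$

Next regard $\beta$ as a function of the potentials on the four neighbours of the origin. The restriction of $G^{(0)}$ to these sites is $(V-A)^{-1}$; let $Q=\det(V-A)$. For $y\ne0$ we have $\chi(y)=-\sum_u\mathcal H(0,u)G^{(0)}(u,y)$, with $u$ running over the four neighbours. By Cramer's rule, $Q\chi(y)$ has degree at most one in each potential and total degree at most three. Since $\chi(0)=1$, it follows that $\beta=P/Q^2$, where $P$ has degree two in each potential and $c_P=\varphi(0)$.

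By (8) and (9),

$$\langle|\beta|^{-1/20}\rangle\le\langle|Q|^{1/8}\rangle^{4/5}\langle|P|^{-1/4}\rangle^{1/5}\le C|\varphi(0)|^{-1/20}.$$

Together with (20), this yields $\langle M_0(|\varphi(0)|^2M_0^2/Z)^{1/40}\rangle\le C$. Hölder's inequality then gives

$$\langle M_0^{42/41}\rangle\le\Big\langle\frac Z{|\varphi(0)|^2}\Big\rangle^{1/41}\Big\langle M_0\Big(\frac{|\varphi(0)|^2M_0^2}Z\Big)^{1/40}\Big\rangle^{40/41}.$$

So $\langle Z\rangle\ge c|\varphi(0)|^2R_{q_*}$. Integration over $R$ in (4) proves (19).

Let $I_q=\langle|\psi_n(0)|^{2q}\rangle_{\rm pt}$ be the generalized inverse participation ratios. Keeping only the point spectrum in $M_0$ and using Fatou's lemma, we get

$$\liminf_{\omega\to0}\omega^{q-1}\langle M_0^q\rangle\ge c_qI_q.$$

Since $W=\lim2\omega\mathcal M/\pi$, this and (19) bound $W$ from below. The inequality $2|\psi_n(0)\psi_n(y)|^2\le|\psi_n(0)|^4+|\psi_n(y)|^4$ bounds it from above. With (7) we have proved:

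**Result B.** *For any disorder and any $b>0$,*

$$c\min(b,1)\,I_{q_*}^{\,41}\le W(b)\le\big(1+\sqrt{2\pi/b}\,\big)^2I_2.\tag{21}$$

*The Cooper logarithm thus survives if and only if, in that field, $\mathcal H$ has eigenvalues in $\{p>0\}$ with positive probability. In that case every $g>0$ produces an instability. As $g\to0$ it occurs at*

$$T_c(b)=\exp\Big(-\frac{1+o(1)}{gW(b)}\Big).$$

A field can therefore terminate the divergence of $H_{c2}$ only by removing all localized states from the Fermi level. The finite $H_{c2}(0)$ of Ref. [2] requires such delocalization, and at strong disorder it provably does not happen.

For example, take $a_x\equiv1$, take $v$ uniform on $[-w,w]$ with $w$ large, and let $J\subset(4-w,w-4)$. Then (10) holds for all $b$. The function $N_b$ is continuous and periodic, and it is positive because $J$ lies in the spectrum. Hölder's inequality between $\langle|\psi_n(0)|\rangle_{\rm pt}\le C$ and $I_{q_*}$ then gives $I_{q_*}\ge c$. Equations (16) and (21) imply $\inf_bW(b)>0$. By (7), there is a temperature $T_*>0$ below which $g\Lambda>1$ in every field.

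Finally we consider the shape of the temperature dependence when the states need not be localized. Let $s(T)=-\partial_T\Lambda(b,T)$ and $f(x)=x/\sinh x$. Take the Laplace transform of (3) in $1/T$ term by term, and sum the geometric series:

$$\int_0^\infty e^{-u}\Lambda(b,\Omega/u)\,du=\frac1\pi\int_0^\infty\kappa(\omega)f(\pi\Omega/\omega)\,d\omega.$$

The bounds $|\kappa|\le\omega^{-2}$ and $|\kappa'|\le2\omega^{-3}$ justify this step and differentiation in $\Omega$. The result is an exact sum rule with a positive kernel:

$$\int_0^\infty e^{-\Omega/T}s(T)\frac{dT}T=\int_0^\infty\kappa(\omega)\,|f'(\pi\Omega/\omega)|\frac{d\omega}\omega.\tag{22}$$

Since $\int_0^\infty|f'(x)|(1+x^2)\,dx/x<\infty$, we may replace $\kappa$ by $2\mathcal M$ with an error $O(1)$. For $\Omega\le\omega\le2\Omega$ the operator inequality $M(\omega)\ge M(\Omega)/2$ gives $\mathcal M(\omega)\ge\mathcal M(\Omega)/4$. So (22) is at least $c\mathcal M(\Omega)-C$.

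For an upper bound we use $R_2(\omega)\le(\Omega/\omega)^2R_2(\Omega)$ when $\omega\le\Omega$. When $\omega\ge\Omega$ we use $R_2(\omega)\le R_2(\Omega)+C$, which follows from

$$R_2(\omega)=\pi\int_0^\infty e^{-2\omega t}\,\mathbb E\,\big|\big(\sqrt p(\mathcal H)e^{it\mathcal H}\big)(0,0)\big|^2dt+O(1).$$

To obtain this formula, apply (5) to the local spectral measure, symmetrize, and replace $\frac12(p(\varepsilon)+p(\varepsilon'))$ by $\sqrt{p(\varepsilon)p(\varepsilon')}$. The two differ by $O(|\nu|)$. Thus $R_2$ is the time-integrated return probability.

The gap between $q_*$ and $2$ in (19) closes if there is any multiplicative hopping disorder, of the type introduced by Shiba [18]. Suppose that $a_x$ is not constant and that $\rho(v)$ lies between two positive multiples of $(1+|v|)^{-r}$ for some $r>3/2$.

Write $\mathcal H-E=a\tilde{\mathcal H}a$, where $\tilde{\mathcal H}$ has unit hopping and potentials $u_x=(v_x-E)/a_x^2$. Put $\tilde G=(\tilde{\mathcal H}-i\omega)^{-1}$, $\tilde M=\operatorname{Im}\tilde G$ and $G'=aGa=(\tilde{\mathcal H}-i\omega a^{-2})^{-1}$. The resolvent identity gives

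$$G'=\big(1+i\omega G'(a^{-2}-1)\big)\tilde G,\qquad \tilde G=\big(1-i\omega\tilde G(a^{-2}-1)\big)G'.$$

Both prefactors are uniformly bounded. Since $aMa=\omega G'^*a^{-2}G'$, it follows that $c\tilde M\le aMa\le C\tilde M$. Therefore $M\circ M\ge c\,a^{-2}(\tilde M\circ\tilde M)a^{-2}$.

Given $u$, the matrix $\tilde M$ is fixed and the $a_x$ remain independent. Their law is reweighted by $a^2\rho(E+a^2u_x)$, which varies with $a$ by a uniformly bounded factor. Hence $\operatorname{Var}(a_x^{-2}|u)\ge c$. The conditional average of $a^{-2}(\tilde M\circ\tilde M)a^{-2}$ is a positive matrix plus the diagonal matrix with entries $\operatorname{Var}(a_x^{-2}|u)\,\tilde M(x,x)^2$. So $\mathcal M\ge cR_2$, and we have proved:

**Result C.** *For any disorder, any $b>0$ and $0<\Omega\le1$,*

$$c_bR_{q_*}(\Omega)-C\le\int_0^\infty e^{-\Omega/T}s(T)\frac{dT}T\le C_b\big(R_2(\Omega)+1\big).\tag{23}$$

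*With hopping disorder and a density $\rho$ as just specified, $R_{q_*}$ may be replaced by $R_2$, so that the two bounds have the same order.*

Three consequences follow. The dirty-limit behaviour $s=O(T)$ [12] requires bounded $R_{q_*}$, and hence purely absolutely continuous spectrum in $\{p>0\}$. If $\Lambda$ is concave near $T=0$, then $s$ is bounded above and $R_{q_*}=O(\ln(1/\Omega))$. Any power law $R_{q_*}\ge c\Omega^{-\gamma}$ with $\gamma>0$ therefore forces upward curvature, with $\limsup_{T\to0}T^\gamma s(T)>0$.

Multifractal states are expected to have $R_q\sim\Omega^{-(1-D_q/2)}$ [19]. Given that input, and with hopping disorder, (23) corresponds to a cusp $\Lambda(0)-\Lambda(T)\sim T^{D_2/2}$ in the averaged sense of (22); here $D_2$ denotes the correlation dimension. The localized logarithm is the end point $D_2=0$. Since (23) holds at every $\Omega$, it also applies when such scaling persists only over a finite range.

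With hopping disorder, even ordinary diffusion is incompatible with $s\to0$. Let $\Phi(k,\omega)=\sum_y\cos(k\cdot y)\langle|G(0,y)|^2\rangle$. It is the integral of the real part of (5) against a probability measure, so $\Phi\ge-C$. Its mean over the Brillouin zone is $2R_2+O(1)$. A diffusion pole $\Phi\ge c/(2\omega+D_0k^2)$ at small $k$ then gives $R_2\ge c\ln(1/\omega)$, and (23) gives $\limsup_{T\to0}s(T)>0$.

Result C concerns $\Lambda$ at fixed field. It carries over to the critical line through $dH_{c2}/dT=-s/|\partial_H\Lambda|$ wherever $\partial_H\Lambda$ is negative and its variation is controlled; we have not proved such control. Results A and B need no assumption of this kind.

Comparison with Ref. [1] requires caution. Like Ref. [2], we use the averaged mean-field kernel. When $T_c$ falls below the level spacing in a localization area, the order parameter of a single film is not self-averaging [20]. Equation (3) should then be read as describing many independently disordered layers that share one order parameter.

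This is the regime of result A, and it is also the regime of (1). Indeed, the zero-field equation of Ref. [2] for the reduced diffusion coefficient is $1-d=\lambda\ln(1+d/2\omega\tau)$, with disorder parameter $\lambda$ and scattering time $\tau$. Its linear solution $d=2\omega\tau e^{1/\lambda}$, on which (1) rests, requires $d\ll\lambda$. This means $\omega\ll\lambda e^{-1/\lambda}/\tau$, which is that level spacing. We therefore offer no fit to the data.

Within the averaged theory, the logarithmic growth of $H_{c2}$ proposed in Ref. [2] follows from exponential localization alone. Its saturation would require the field to delocalize the states. More generally, the low-temperature anomaly of the pair susceptibility is governed by the fluctuations of the local density of states in the applied field.

---

[1] M. S. Osofsky et al., Phys. Rev. Lett. **71**, 2315 (1993).

[2] E. Z. Kuchinskii and M. V. Sadovskii, JETP Lett. **58**, No. 11 (1993).

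[3] M. V. Sadovskii, Phys. Rep. **282**, 225 (1997).

[4] E. Z. Kuchinskii, N. A. Kuleeva and M. V. Sadovskii, arXiv:1709.03895; arXiv:2010.07696.

[5] S. Maekawa, H. Ebisawa and H. Fukuyama, J. Phys. Soc. Jpn. **52**, 1352 (1983).

[6] R. A. Smith, B. S. Handy and V. Ambegaokar, arXiv:cond-mat/9908427.

[7] B. Spivak and F. Zhou, Phys. Rev. Lett. **74**, 2800 (1995); V. M. Galitski and A. I. Larkin, ibid. **87**, 087001 (2001).

[8] B. Sacépé et al., Nature Phys. **15**, 48 (2019).

[9] M. V. Feigel'man, L. B. Ioffe, V. E. Kravtsov and E. Cuevas, Ann. Phys. **325**, 1390 (2010); I. S. Burmistrov, I. V. Gornyi and A. D. Mirlin, Phys. Rev. Lett. **108**, 017002 (2012).

[10] M. V. Feigel'man, L. B. Ioffe and M. Mézard, arXiv:1006.5767.

[11] R. L. Frank, C. Hainzl and E. Langmann, arXiv:1706.05686.

[12] P. G. de Gennes, *Superconductivity of Metals and Alloys* (Benjamin, 1966).

[13] M. Aizenman, Rev. Math. Phys. **6**, 1163 (1994); M. Aizenman and G. M. Graf, J. Phys. A **31**, 6783 (1998).

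[14] M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).

[15] N. Minami, Commun. Math. Phys. **177**, 709 (1996); G. M. Graf and A. Vaghi, arXiv:math-ph/0604033, Lemma 1.

[16] A. Klein and S. Molchanov, arXiv:math-ph/0503061.

[17] A. Klein, O. Lenoble and P. Müller, Ann. Math. **166**, 549 (2007).

[18] H. Shiba, Prog. Theor. Phys. **46**, 77 (1971).

[19] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[20] L. N. Bulaevskii and M. V. Sadovskii, JETP Lett. **39**, 640 (1984); M. Ma and P. A. Lee, Phys. Rev. B **32**, 5658 (1985).
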